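\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{How far classical correlations replace entanglement in the estimation of multimode conjugate shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For one oscillator, switching between two squeezed probes estimates the shifts of position and momentum as precisely as an entangled probe of the same energy. We determine how far this equivalence extends to $m$ modes and arbitrary weights of the parameters. We obtain the photon cost of a Fisher information matrix in closed form. Gaussian probes attain it with two classically switched settings and $m-1$ ancilla modes, and this number cannot be lowered in general. We give a necessary and sufficient condition for switching to remove all ancillas. For $m\ge2$, almost every weight violates it. Two ancilla-free Gaussian probes measured jointly, however, can always attain the optimum. For one lossy mode, switching stays within a sharp factor $4/3$ of the best protocol.
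\end{abstract}
\maketitle

\section{Introduction}

Quantum metrology asks how precisely the parameters of a process can be learned, and which resources the best protocols need \cite{Holevo,Giovannetti}. With several unknown parameters, the errors are combined by a positive weight matrix. The classical Fisher information (CFI) matrix bounds the weighted error of a given measurement. The Holevo bound applies to all measurements, and for pure probes it is attainable \cite{Matsumoto}.

A basic example is force sensing, where both the position and the momentum of an oscillator are shifted. The two shifts can be estimated precisely with a probe entangled to an ancilla mode \cite{Genoni,Bradshaw,Assad} or with a non-Gaussian probe \cite{Duivenvoorden,Frigerio}. Park, Oh, Filip, and Marek \cite{Park} showed that the precision of the entangled protocol is also reached by alternating two squeezed states, each followed by the matching homodyne detection. Their result concerns one mode. They left open the identification of the scenarios in which such separate probes suffice.

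For $m$ modes, optimal squeezing is known when one quadrature per mode is estimated \cite{Gessner}, and the Holevo bound of a given Gaussian probe is a semidefinite program \cite{Chang}. Recently, Conlon \emph{et al.} \cite{Conlon} expressed the optimum over all probes of bounded energy as a semidefinite program. They showed that it is attained by a Gaussian probe with at most $m$ ancilla modes. Minimal entanglement has been studied for the estimation of a single function in sensor networks \cite{Ehrenberg,Bringewatt}. To our knowledge, it has not been determined when classical correlations can replace the ancillas in the estimation of all $2m$ shifts.

In this paper we settle this question for Gaussian probes. We first reduce the optimization to an explicit trade-off between photon number and CFI. We then show that classical switching always saves one ancilla mode and, in the worst case, no more. The equivalence of Ref.~\cite{Park} is the case $m=1$. We characterize all weights for which switching saves every ancilla, and we show that a joint measurement of two probes does so for every weight.

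\section{Methods}

The $m$ sensing modes have quadratures $R=(X_1,P_1,\dots,X_m,P_m)^T$ with $[R_j,R_k]=i\Omega_{jk}$, where
\begin{equation}
\Omega=J\oplus\dots\oplus J,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
The channel $e^{-i\theta^TH}$, with $H=\Omega R$, maps $R$ to $R+\theta$. The generators $H_j$ have the same commutators as the $R_j$, and $\sum_jH_j^2=2\hat n+m$, where $\hat n$ counts the photons in the sensing modes.

A \emph{setting} consists of a probe, possibly entangled with an ancilla, and a measurement. Settings may be switched between runs in a fixed, random, or adaptive way. By the chain rule, the CFI matrix per run $F$ is then the average of the CFI matrices of the settings. We also allow joint measurements of independently prepared probes. As in Ref.~\cite{Park}, each probe passes through the channel once, and different runs are not entangled at the input.

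The mean of $\hat n$ per run is at most $n$. For a weight $G>0$ the cost is $\Tr GF^{-1}$, and $C_*$ denotes its infimum over all these protocols. A \emph{$k$-ancilla Gaussian protocol} uses only Gaussian probes of $m+k$ modes and measures each probe on its own. Its measurements and its switching are otherwise arbitrary. A class of protocols \emph{falls short} if the infimum of its costs is strictly above $C_*$.

We describe all protocols by \emph{admissible pairs}. These are real matrices $u,v$ with $2m$ columns and equally many rows that satisfy
\begin{equation}\label{adm}
u^Tv-v^Tu=\Omega/2 .
\end{equation}
Below, $\|\cdot\|$ is the Frobenius norm. The description builds on Matsumoto's analysis of pure states through their tangent vectors \cite{Matsumoto} and on randomized measurement bases \cite{GillMassar}. We derive it because the number of rows, which counts the modes, will be essential.

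\emph{Reduction.} For every protocol there is a random admissible pair with
\begin{equation}\label{red}
F\le4\,\E\,u^Tu,\qquad \E(\|u\|^2+\|v\|^2)\le2n+m .
\end{equation}
For a $k$-ancilla Gaussian protocol the pair has at most $m+k$ rows.

To see this, take one setting and absorb the true displacement into the measurement. After purification and Naimark dilation, a pure state $\psi$ is measured projectively, with outcome $x$ and distribution $p$. The tangent vectors $\psi_j=-i(H_j-\langle H_j\rangle)\psi$ obey
\begin{equation}\label{gram}
\langle\psi_j|\psi_k\rangle=V_{jk}+i\Omega_{jk}/2,
\end{equation}
where $V$ is the covariance matrix of $H$. Thus $\Tr V\le2\langle\hat n\rangle+m$.

Regard the Hilbert space as a real space with the product $\mathrm{Re}\langle\cdot|\cdot\rangle$. The vectors $f(\hat x)\psi$ with real $f\in L^2(p)$ form a closed subspace on which all complex inner products are real. The projection of $\psi_j$ onto it is $s_j(\hat x)\psi/2$, where $s_j$ is the score of $p$. Complete an orthonormal basis of this subspace to a complex orthonormal basis, and let $\Pi$ project onto the real span of the whole basis. Then $F$ is at most the matrix $4\,\mathrm{Re}\langle\psi_j|\Pi\psi_k\rangle$.

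Let $T$ be the compression of $\Pi$ to the complex span of the $\psi_j$, whose dimension we call $d$. It satisfies $0\le T\le1$ and $T(i\phi)=i(1-T)\phi$. Hence there is a complex orthonormal basis $e_1,\dots,e_d$ with $Te_a=t_ae_a$ and $T(ie_a)=(1-t_a)ie_a$. Independently for each $a$, keep $e_a$ with probability $t_a$ and otherwise replace it by $ie_a$. The projector onto the real span of this random basis has mean $T$. Let the columns of $u+iv$ be the coordinates of the $\psi_j$ in this basis. Then $F\le4\,\E\,u^Tu$, and Eq.~(\ref{gram}) gives Eq.~(\ref{adm}) and $V=u^Tu+v^Tv$. Averaging over the settings proves Eq.~(\ref{red}).

For $N$ independent probes measured jointly, the same argument applies to the total tangent vectors divided by $\sqrt N$. For a pure Gaussian probe of $m+k$ modes, the $\psi_j$ lie in the span of its $m+k$ single excitations, so $d\le m+k$. A mixed Gaussian probe is a mixture of displaced copies of one pure Gaussian state, and revealing which copy was sent can only increase $F$.

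\emph{Realization.} Every admissible pair with $r$ rows is realized by a pure Gaussian probe with $r-m$ ancilla modes, with
\begin{equation}\label{real}
F=4u^Tu,\qquad 2\langle\hat n\rangle+m=\|u\|^2+\|v\|^2 .
\end{equation}
Indeed, take $r$ modes with quadratures $q,p$ in the vacuum and define $H=\sqrt2\,(u^Tp-v^Tq)$. By Eq.~(\ref{adm}), these are canonical operators of $m$ modes. We identify them with the sensing modes, and their symplectic complement with the ancilla. The channel shifts $q$ by $\sqrt2\,u\theta$, so measuring $q$ gives Eq.~(\ref{real}).

The $q_a$ are commuting quadratures, so a passive interferometer and homodyne detectors measure them. The data are Gaussian, with a mean linear in $\theta$. Weighted least squares therefore attains the inverse of the total CFI for every $\theta$ and at finite sample size.

\section{Results}

We begin with the benchmark set by arbitrary entangled probes. For $F\ge0$ with eigenvalues $f_j$, write $\Omega$ in an orthonormal eigenbasis of $F$ and define
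\begin{equation}\label{e}
e(F)=\frac{\Tr F}{4}+\frac12\sum_{j,k}\frac{\Omega_{jk}^2}{f_j+f_k}.
\end{equation}
A term with a vanishing denominator counts as zero if $\Omega_{jk}=0$, and as infinite otherwise. When $e(F)$ is finite, let $\Lambda=\Lambda(F)$ be the antisymmetric matrix with entries $2\Omega_{jk}/(f_j+f_k)$, with the same convention. It solves
\begin{equation}\label{lyap}
F\Lambda+\Lambda F=2\Omega .
\end{equation}

\medskip\noindent\textbf{Result 1.} \emph{Some protocol with $n$ photons has a CFI matrix at least $F$ if and only if $e(F')\le2n+m$ for some $F'\ge F$. For $G>0$ and $n>0$ the optimal CFI matrix is unique. It is the solution $F>0$ of}
\begin{equation}\label{opt}
e(F)=2n+m,\qquad G=\gamma F(1+\Lambda^2)F,\qquad\gamma>0 .
\end{equation}

For any real antisymmetric $\Lambda$ put
\begin{equation}
\ell_\Lambda(F)=\tfrac14\Tr[F(1+\Lambda^2)]+\tfrac12\Tr\Lambda^T\Omega .
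\end{equation}
Maximizing entry by entry in the eigenbasis of $F$ gives $e(F)=\sup_\Lambda\ell_\Lambda(F)$. The maximizers are the solutions of Eq.~(\ref{lyap}). By Eq.~(\ref{adm}), every admissible pair obeys
\begin{equation}\label{square}
\|u\|^2+\|v\|^2=\ell_\Lambda(4u^Tu)+\|v-u\Lambda\|^2 .
\end{equation}
Averaging and using Eq.~(\ref{red}) shows that $F'=4\,\E\,u^Tu$ has $e(F')\le2n+m$.

Conversely, let $F'\ge0$ of rank $r$ solve Eq.~(\ref{lyap}) for some $\Lambda$. Factor $F'=4u^Tu$ with $r$ rows and set $v=u\Lambda$. This pair is admissible. It realizes $F'$ with $r-m$ ancilla modes and with $2\langle\hat n\rangle+m=\ell_\Lambda(F')=e(F')$.

As a supremum of affine functions, $e$ is convex and lower semicontinuous. The feasible set is therefore compact and convex, and it is strictly feasible because the identity matrix has $e=m$. The cost is strictly convex and diverges at singular $F$, so the minimizer is unique and positive definite. There the gradient of $e$ is $(1+\Lambda^2)/4$, and Eq.~(\ref{opt}) is the necessary and sufficient Lagrange condition. This proves Result 1. Note that $1+\Lambda^2>0$ at every optimum.

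For $m=1$ we have $\Lambda=2\Omega/\Tr F$, and so $F\propto\sqrt G$. With $n=\sinh^2r$ this gives $C_*=(\Tr\sqrt G)^2e^{-2r}/2$, the value attained in Refs.~\cite{Assad,Park}.

We now restrict the ancilla. Let $F$ be optimal, let $\Lambda=\Lambda(F)$, and define
\begin{equation}
\mathcal F_r=\{F'\ge0:\ F'\Lambda+\Lambda F'=2\Omega,\ \operatorname{rank}F'\le r\}.
\end{equation}
If a protocol attains $C_*$, uniqueness forces $4\,\E\,u^Tu=F$ in Eq.~(\ref{red}). The average of Eq.~(\ref{square}) then forces $v=u\Lambda$ almost surely, so that $4u^Tu$ solves Eq.~(\ref{lyap}). Together with the realization above, this shows that a $k$-ancilla Gaussian protocol attains $C_*$ exactly when
\begin{equation}\label{hull}
F\in\operatorname{conv}\mathcal F_{m+k}.
\end{equation}

\medskip\noindent\textbf{Result 2.} \emph{Let $n>0$.}

\emph{(a) For any $G>0$, one fixed Gaussian probe, measured copy by copy, cannot attain $C_*$ with fewer than $m$ ancilla modes.}

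\emph{(b) The CFI matrix of any protocol is matched or exceeded by switching between two Gaussian settings, each with at most $m-1$ ancilla modes and at most $n$ photons.}

\emph{(c) For every $m\ge2$ there is a nonempty open set of weights for which $(m-2)$-ancilla Gaussian protocols fall short.}

\emph{(d) For almost every weight, $k$-ancilla Gaussian protocols with $k\le m-2\sqrt m$ fall short.}
\medskip

For (a), optimality gives $u+iv=u(1+i\Lambda)$, and $1+i\Lambda$ is invertible. The Gram matrix (\ref{gram}) therefore determines $u^Tu$. With a fixed probe, $4u^Tu$ is thus not random and equals $F$. Since $F$ has rank $2m$, we need $m+k\ge2m$.

For (b), take $F'$ from Result 1. If $F'$ is singular, one setting already suffices. Otherwise choose a plane invariant under $\Lambda(F')$, with orthonormal basis $y_1,y_2$, and set $\Delta=y_1y_1^T-y_2y_2^T$. This matrix anticommutes with $\Lambda$, and $\Tr\Delta=\Tr\Delta\Lambda^2=0$. All matrices $F'+t\Delta$ therefore solve Eq.~(\ref{lyap}) and have the same value of $\ell_\Lambda$. As $\Delta$ is indefinite, this line leaves the positive cone at some $t_-<0$ and $t_+>0$. Both end points have rank at most $2m-1$, and $F'$ is a mixture of them. This is a rank reduction of the kind used in semidefinite programming \cite{Pataki}. For $m=1$, with $y_1,y_2$ the eigenvectors of $F'$, the end points are the two squeezed settings of Ref.~\cite{Park}. Parts (c) and (d) are proved in Appendix A.

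Next we identify the weights for which no ancilla is needed.

\medskip\noindent\textbf{Result 3.} \emph{Let $F$ be optimal and put $S=(F\Lambda-\Lambda F)/2$. An ancilla-free Gaussian protocol attains $C_*$ if and only if}

\emph{(i) $S\Omega+\Omega S=0$, and}

\emph{(ii) some invertible real symmetric matrix $\Theta$ anticommutes with both $\Omega$ and $\Lambda$.}

\noindent\emph{For $m\ge2$ and every $n>0$, these protocols fall short for almost every weight.}
\medskip

The proof is in Appendix B. In condition (ii) we may replace $\Theta$ by its sign. The condition then asks for a time reversal that reverses $\Lambda$ as well as $\Omega$.

Both conditions hold whenever a passive change of modes makes $G$ block diagonal, with one $2\times2$ block per mode. By uniqueness, $F$ is then invariant under the sign flip of each mode, so it is block diagonal too. Each block of $S$ is traceless, which gives (i), and $\Theta=\bigoplus\operatorname{diag}(1,-1)$ gives (ii). This family includes all single-mode weights and all weights commuting with $\Omega$.

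For two modes, (ii) always holds. Condition (i) becomes
\begin{equation}\label{two}
\Omega_{ik}\Omega_{jk}(f_i-f_j)(f_k-f_l)(f_if_j-f_kf_l)=0
\end{equation}
for all distinct $i,j,k,l$, in the eigenbasis of $F$. As an example, let $F$ consist of the position and momentum blocks
\begin{equation}\label{example}
F_X=\begin{pmatrix}2&0\\0&4\end{pmatrix},\qquad
F_P=\begin{pmatrix}4&1\\1&4\end{pmatrix}.
\end{equation}
Here $1+\Lambda^2>0$, so $F$ is optimal for the $G$ and $n$ given by Eq.~(\ref{opt}). It violates Eq.~(\ref{two}), because $\Omega_{1k}\Omega_{2k}=\pm1/2$ and $2\cdot4\ne3\cdot5$.

The penalty for dropping the ancillas is nevertheless small. Williamson's theorem \cite{Weedbrook} gives $F=\sum_a\varphi_a(s_as_a^T+t_at_a^T)$ with $\varphi_a>0$ and $\sum_a(s_at_a^T-t_as_a^T)=\Omega$. The $m$ rows $u_a=\sqrt{\varphi_a/2}\,s_a^T$ and $v_a=t_a^T/\sqrt{2\varphi_a}$ form an admissible pair. The substitution $(s_a,t_a)\to(t_a,-s_a)$ gives a second one. Alternating these two ancilla-free settings yields $F$ with $n'$ photons, where
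\begin{equation}
2n'+m=\tfrac14(\Tr F+\Tr F^{-1}).
\end{equation}
Here we used $\sum_a\varphi_a^{-1}(s_as_a^T+t_at_a^T)=\Omega F^{-1}\Omega^T$. Since $2n+m\ge\Tr F/4$, the excess is $n'-n\le\Tr F^{-1}/8$. At fixed $G$ this is $O(1/n)$.

The penalty disappears if two probes may meet at the detector.

\medskip\noindent\textbf{Result 4.} \emph{The CFI matrix per run of any protocol is matched or exceeded, at no greater mean photon number, by two independent ancilla-free Gaussian probes measured jointly by linear optics and homodyne detection.}
\medskip

Realize $F'$ from Result 1 with $m$ ancilla modes, adding vacuum modes if necessary. Write the covariance matrix of its sensing modes as $V_R=W(\bigoplus_a\frac12\cosh(2r_a)\,I_2)W^T$ with $W$ symplectic. Prepare two pure zero-mean Gaussian probes with covariances
\begin{equation}
V_\pm=W\Big[\bigoplus_a\tfrac12\operatorname{diag}(e^{\pm2r_a},e^{\mp2r_a})\Big]W^T .
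\end{equation}
Their average is $V_R$, so the mean photon number is unchanged. After the channel, mix corresponding modes on balanced beam splitters. The sum modes have covariance $V_R$ and are shifted by $\sqrt2\,\theta$. The difference modes are not shifted, and they purify the sum modes.

Two Gaussian purifications of one state with equally many modes differ by a Gaussian unitary on the purifying modes \cite{Botero}. That unitary can be absorbed into the choice of measured quadratures. The pair therefore has CFI $2F'$, as required, and the optimum is reached exactly for every even number of runs.

The factorization of two-mode squeezing by a beam splitter is well known \cite{Genoni,Bressanini}. Here it lets the two probes supply each other's reference, so that no mode has to bypass the channel.

\section{Conclusion}

We have found the exact trade-off between photon number and information for multimode displacements, and the ancilla resources that Gaussian probes need to attain it. A fixed probe needs $m$ ancilla modes. Switching reduces this to $m-1$, which is the best possible in general and explains why no entanglement is needed for one mode. Switching removes all ancillas exactly under the conditions of Result 3, and a joint measurement of two probes removes them always. Results 1, 2(b), and 4 concern the whole CFI matrix, so they also cover the estimation of several functions with nuisance parameters \cite{Conlon}.

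The lower bounds on the number of ancillas concern Gaussian probes only. Losses are treated in Appendix C for one mode with equal weights, and the general lossy multimode problem is not solved here.

\section*{Appendix A: Number of ancilla modes}

\emph{Strict gap.} Let $\Lambda$ be invertible. We show that if Eq.~(\ref{hull}) fails, then $k$-ancilla Gaussian protocols fall short. Suppose instead that a sequence of them has costs tending to $C_*$. By compactness and uniqueness, $4\,\E\,u^Tu\to F$. With $w=v-u\Lambda$, Eq.~(\ref{square}) gives $\E\|w\|^2\to0$. For $F'=4u^Tu$, Eq.~(\ref{adm}) reads
\begin{equation}
F'\Lambda+\Lambda F'-2\Omega=-4(u^Tw-w^Tu).
\end{equation}
The right side tends to zero in mean by the Cauchy--Schwarz inequality. Multiplying by $\Lambda^{-1}$ and taking the trace gives $\E|\Tr F'-\Tr\Lambda^{-1}\Omega|\to0$. The positive matrices $F'$ are thus uniformly integrable. A subsequence converges in distribution to a random element of $\mathcal F_{m+k}$ with mean $F$, which is a contradiction.

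\emph{Proof of Result 2(c).} We first construct $F_0\ge0$ with a one-dimensional kernel whose kernel vector $z$ is cyclic for $\Lambda(F_0)$. Take
\begin{equation}
F_0=\operatorname{diag}(0,2g_1,g_2,g_2,\dots,g_m,g_m)
\end{equation}
with distinct $g_a\in(1,2)$, so that $z$ is the first basis vector. Then $\Lambda=\bigoplus_aJ/g_a$ has a simple spectrum, $1+\Lambda^2>0$, and $e(F_0)=\sum_a(g_a+g_a^{-1})/2$. Choose the $g_a$ so close to $1$ that $e(F_0)<2n+m$.

Now rotate $F_0$ by a small orthogonal transformation. In its eigenbasis, $\Omega$ becomes $e^{\epsilon B}\Omega e^{-\epsilon B}$ with $B$ antisymmetric. Give $B$ the blocks $B_{1a}=\frac12\operatorname{diag}(1,-1)J^{-1}$ for $a\ge2$, their antisymmetric partners, and no others. To first order, the $(1,a)$ block of $\Omega$ is $\epsilon\operatorname{diag}(1,-1)$, and that of $\Lambda$ is
\begin{equation}
\epsilon\operatorname{diag}\Big(\frac2{g_a},-\frac2{2g_1+g_a}\Big).
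\end{equation}
The unperturbed eigenvector $(1,i)^T$ in plane $a$ has eigenvalue $i/g_a$. By first-order perturbation theory it acquires the $z$ component
\begin{equation}
\frac{2i\epsilon}{g_1^{-2}-g_a^{-2}}\Big[\frac1{g_a^2}-\frac1{g_1(2g_1+g_a)}\Big],
\end{equation}
which is nonzero because $g_a\ne2g_1$. The eigenvectors in the first plane overlap $z$ already at $\epsilon=0$. For small $\epsilon\neq0$, the vector $z$ thus overlaps all eigenvectors of an invertible $\Lambda$ with simple spectrum, and so it is cyclic. Scale $F_0$ up until $e(F_0)=2n+m$. This scales $\Lambda$ down and preserves the other properties.

Suppose that $F_0$ is a mixture of positive solutions $F'$ of Eq.~(\ref{lyap}) with this $\Lambda$. Each $F'$ annihilates $z$. The difference $F'-F_0$ anticommutes with $\Lambda$, so it annihilates every $\Lambda^jz$ and must vanish. Since $F_0$ has rank $2m-1$, it is not in $\operatorname{conv}\mathcal F_{2m-2}$.

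The same holds for all positive $F$ near $F_0$, each with its own $\Lambda(F)$. Indeed, $\Lambda(F)$ is continuous there, and the sets $\mathcal F_{2m-2}$ are uniformly bounded because $\Tr F'=\Tr\Lambda^{-1}\Omega$. By Carath\'eodory's theorem, decompositions of a sequence tending to $F_0$ would yield one of $F_0$.

Adding a small multiple of the identity to $F_0$ and rescaling gives such an $F>0$ with $e(F)=2n+m$ and $1+\Lambda^2>0$. It is optimal for $G=F(1+\Lambda^2)F$. The unique optimum depends continuously on $G$, so the strict gap holds for all nearby weights.

\emph{Exceptional weights.} Let $D=m(2m+1)$, and let $\mathcal Z$ be a scale-invariant semialgebraic set of matrices $F>0$ with dimension below $D$. At fixed $n$, each ray contains at most one optimal $F$, since $e$ increases along the ray where $1+\Lambda^2>0$. The solutions $(\gamma,F)$ of Eq.~(\ref{opt}) with $F\in\mathcal Z$ thus form a set of dimension below $D$. The corresponding weights are its image under a rational map, so they have measure zero. In particular, for almost every weight $\Lambda$ has a simple spectrum and is therefore invertible.

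\emph{Proof of Result 2(d).} Count the solutions $(F',\Lambda)$ of Eq.~(\ref{lyap}) in which $F'\ge0$ has a kernel of dimension $c$. The form $\Omega$ must vanish on the kernel, which leaves $c(2m-c)-c(c-1)/2$ parameters for the kernel. The matrix $F'$ adds $(2m-c)(2m-c+1)/2$ parameters. The equation fixes $\Lambda$ except for its block on the kernel, which adds $c(c-1)/2$. The total is $D-c(c+1)/2$.

If $\Lambda$ has a simple spectrum, the symmetric matrices that anticommute with it are the sums of traceless blocks on its $m$ invariant planes. They form a space of dimension $2m$. Hence, among the $F>0$ for which $\Lambda(F)$ has a simple spectrum, those admitting such an $F'$ form a set of dimension at most $D-c(c+1)/2+2m$. Equation (\ref{hull}) requires some $c\ge m-k\ge2\sqrt m$, and then this dimension is below $D$. The claim follows from the statements on exceptional weights and on the strict gap.

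\section*{Appendix B: Criterion for ancilla-free probes}

Put $K=\Omega^T\Lambda$, so that $K^T=\Omega K\Omega^T$. For a symmetric solution $F'$ of Eq.~(\ref{lyap}), the matrix $S'=F'\Lambda-\Omega$ is symmetric and obeys
\begin{equation}\label{Sp}
KF'=1+\Omega S',\qquad\{S',\Lambda\}=[\Omega,\Lambda].
\end{equation}
For $F'=F$ it equals $S$.

\emph{Necessity of (i).} Let $F'\in\mathcal F_m$. The form $\Omega$ vanishes on its kernel, so the kernel has dimension exactly $m$, and $\Omega$ exchanges the kernel and the range. If $F'y=fy$ with $f>0$, then Eq.~(\ref{lyap}) gives $(F'+f)\Lambda y=2\Omega y$, and hence $\Lambda y=2\Omega y/f$. Thus $KF'=2P$, where $P$ is the orthogonal projector onto the range. It follows that $S'=\Omega^T(2P-1)$ anticommutes with $\Omega$ and that $S'^2=1$. Averaging over a decomposition (\ref{hull}) gives (i). We assume (i) from now on.

\emph{Positivity.} The matrix $\Omega S$ is symmetric and anticommutes with $\Omega$. If $\Omega Sy=\sigma y$ with $y\ne0$, then $y'=\Omega^Ty$ has eigenvalue $-\sigma$. From $K=(1+\Omega S)F^{-1}$ and $y^TKy=y'^TKy'$ we get
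\begin{equation}
(1+\sigma)\,y^TF^{-1}y=(1-\sigma)\,y'^TF^{-1}y' .
\end{equation}
Both quadratic forms are positive, so $|\sigma|<1$ and $S^2<1$. Therefore $K$ is a product of two positive definite matrices. Its spectrum is positive, and $\Lambda$ is invertible.

\emph{Reduction to involutions.} Let $\mathcal E$ be the affine space of symmetric $S'$ with $\{S',\Omega\}=0$ and $\{S',\Lambda\}=[\Omega,\Lambda]$. It contains $S$, and each point of $\mathcal F_m$ gives an involution in it.

Conversely, let $S'\in\mathcal E$ with $S'^2=1$. Then $F'=\Lambda^{-1}(\Omega-S')$ is symmetric and solves Eq.~(\ref{lyap}). By Eq.~(\ref{Sp}), $KF'=2P$ for an orthogonal projector $P$ of rank $m$. So $KF'+F'K^T=4P$, and
\begin{equation}
F'=4\int_0^\infty e^{-Kt}Pe^{-K^Tt}\,dt\ge0 .
\end{equation}
Thus $F'\in\mathcal F_m$. The correspondence is affine, so Eq.~(\ref{hull}) with $k=0$ says that $S$ is a mixture of involutions in $\mathcal E$.

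\emph{Structure of $\mathcal E$.} Write $\mathcal E=S_0+\mathcal D$. Here $\mathcal D$ is the space of symmetric matrices anticommuting with $\Omega$ and $\Lambda$, and $S_0$ is orthogonal to $\mathcal D$ in the trace inner product. For $S'\in\mathcal E$, the square $S'^2$ commutes with $\Omega$. It also commutes with $\Lambda$, because
\begin{align}
[S'^2,\Lambda]&=[S',[\Omega,\Lambda]]=-\{\Omega,\{S',\Lambda\}\}\nonumber\\
&=-[\Omega^2,\Lambda]=0 .
\end{align}
For $\Theta\in\mathcal D$, the matrix $Y=\{S_0,\Theta\}=(S_0+\Theta)^2-S_0^2-\Theta^2$ therefore commutes with $\Omega$ and $\Lambda$. Hence $\{Y,\Theta\}\in\mathcal D$, and $\Tr Y^2=\Tr(S_0\{Y,\Theta\})=0$. So $Y=0$ and $(S_0+\Theta)^2=S_0^2+\Theta^2$.

The matrix $Q=1-S_0^2$ commutes with $\Omega$, $\Lambda$, and all of $\mathcal D$. It is positive definite because $S^2<1$. We can thus write $S=S_0+Q^{1/2}\Theta_0$ with $\Theta_0\in\mathcal D$ and $\Theta_0^2<1$. The involutions in $\mathcal E$ are exactly the matrices $S_0+Q^{1/2}\Theta$ with $\Theta\in\mathcal D$ and $\Theta^2=1$. This proves the necessity of (ii).

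\emph{Sufficiency.} It remains to show that under (ii), $\Theta_0$ is a mixture of involutions in $\mathcal D$. Invertible matrices are then dense in $\mathcal D$, and the convex hull of the involutions is closed. We may therefore assume that $\Theta_0$ is invertible.

Write $\Theta_0=\sum_ss\,\Theta_s$, where $s\in(0,1)$ runs over the distinct singular values and $\Theta_s$ is the sign of $\Theta_0$ restricted to the corresponding subspace. Each $\Theta_s$ is an odd polynomial in $\Theta_0$, so it lies in $\mathcal D$. With independent signs of mean $s$, the sum $\sum_s\pm\Theta_s$ is an involution in $\mathcal D$ with mean $\Theta_0$. This completes the proof of the criterion.

\emph{Two modes and generic weights.} The real antisymmetric $4\times4$ matrices are the sum of two mutually commuting spaces of imaginary quaternions. The matrix $\Omega$ lies in one of them, say the first. Choose a unit element of the first space orthogonal to $\Omega$ and $\Lambda$, and a unit element of the second orthogonal to $\Lambda$. Their product satisfies (ii).

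In the eigenbasis of $F$ we have $S_{ij}=\Omega_{ij}(f_i-f_j)/(f_i+f_j)$, so
\begin{equation}
\{S,\Omega\}_{ij}=2(f_i-f_j)\sum_k\frac{f_k\,\Omega_{ik}\Omega_{kj}}{(f_i+f_k)(f_k+f_j)} .
\end{equation}
For $m=2$, inserting $\Omega_{ik}\Omega_{kj}=-\Omega_{il}\Omega_{lj}$ gives Eq.~(\ref{two}).

For any $m\ge2$, condition (i) is algebraic and scale invariant in $F$. It fails for the example (\ref{example}) extended by uncoupled modes, so its solutions form a set of dimension below $D$. The last claim of Result 3 now follows from Appendix A.

\section*{Appendix C: Comparison in the presence of losses}

Let one sensing mode pass through a pure-loss channel of transmission $0<\eta<1$ before it is displaced. The ancilla is ideal. Let $\xi=\frac12\Tr F^{-1}$ be the mean variance per quadrature. We show that its minimum over all probes and measurements is
\begin{equation}\label{xi}
\xi_*=\begin{cases}(\sqrt{n+1}-\sqrt{\eta n})^2,&n\le\eta/(1-\eta),\\ 1-\eta,&n\ge\eta/(1-\eta).\end{cases}
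\end{equation}

The label of a switched setting can be included in the ancilla, so it suffices to consider one setting. The output mode is $\sqrt\eta\,a+\sqrt{1-\eta}\,b+\alpha$, where $b$ is in the vacuum and $\alpha=(\theta_1+i\theta_2)/\sqrt2$. Let $\Psi$ be the purified input, including $b$. Let $Z$ be the normal operator that represents the error of a locally unbiased estimate of $\alpha$ with covariance $F^{-1}$. Then $\|Z\Psi\|^2=\|Z^\dagger\Psi\|^2=\xi$.

Displacing $a$ or $b$ by $\delta$ has the same effect on the output as changing $\alpha$ by $\sqrt\eta\,\delta$ or $\sqrt{1-\eta}\,\delta$, respectively. Local unbiasedness and $b\Psi=0$ therefore give
\begin{align}
\langle Z^\dagger\Psi|a^\dagger\Psi\rangle-\langle a\Psi|Z\Psi\rangle&=\sqrt\eta,\nonumber\\
\langle Z^\dagger\Psi|b^\dagger\Psi\rangle&=\sqrt{1-\eta}.
\end{align}
The unit vector $b^\dagger\Psi$ is orthogonal to $a^\dagger\Psi$. The Cauchy--Schwarz inequality yields $\xi\ge1-\eta$ and
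\begin{equation}
\sqrt\eta\le\sqrt{(\xi-1+\eta)(n+1)}+\sqrt{\xi n}.
\end{equation}
The right side increases with $\xi$. For $n\le\eta/(1-\eta)$ it equals $\sqrt\eta$ at $\xi=\xi_*$, because $\xi_*-1+\eta=(\sqrt{\eta(n+1)}-\sqrt n)^2$. This proves $\xi\ge\xi_*$. For a joint measurement of $N$ independent probes, replace $a$, $b$, and $Z$ by $N^{-1/2}\sum_t(a_t-\langle a_t\rangle)$, $N^{-1/2}\sum_tb_t$, and $\sqrt NZ$.

The bound is attained by the usual entangled protocol \cite{Genoni,Park}, which measures the position difference and the momentum sum of a two-mode squeezed vacuum. With $n$ photons each has variance $1+n+\eta n-2\sqrt{\eta n(n+1)}$. This equals $\xi_*$ up to $n=\eta/(1-\eta)$, and further photons are left unused.

Alternating two squeezed probes gives $\xi_{\rm sq}=1-\eta+\eta(\sqrt{n+1}-\sqrt n)^2$. Put $x=\sqrt{n/(n+1)}$ and $t=\sqrt\eta$. For $x\le t$, which is the first case of Eq.~(\ref{xi}),
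\begin{equation}
\frac{\xi_{\rm sq}}{\xi_*}=\frac{(1-x)(1+x-2t^2x)}{(1-tx)^2}.
\end{equation}
Completing the square in $t$ gives
\begin{align}
&(1-tx)^2\Big(4-3\frac{\xi_{\rm sq}}{\xi_*}\Big)\nonumber\\
&\quad=2x(3-x)\Big(t-\frac2{3-x}\Big)^2+\frac{3(1-x)^3}{3-x}\ge0 .
\end{align}
For $x>t$ the ratio decreases with $n$. Hence $\xi_{\rm sq}\le\frac43\xi_*$ for all $n$ and $\eta$.

Along the curve $t=2/(3-x)\ge x$ we have $4-3\xi_{\rm sq}/\xi_*=(1-x)(3-x)/3$, which tends to zero as $x\to1$. The factor $4/3$ is therefore sharp. Even an ideal ancilla and arbitrary non-Gaussian resources can lower the variance of the switching protocol by at most one quarter.

\begin{thebibliography}{99}
\bibitem{Holevo} A. S. Holevo, \emph{Probabilistic and Statistical Aspects of Quantum Theory} (North-Holland, 1982).
\bibitem{Giovannetti} V. Giovannetti, S. Lloyd, and L. Maccone, Nat. Photonics \textbf{5}, 222 (2011).
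\bibitem{Matsumoto} K. Matsumoto, J. Phys. A \textbf{35}, 3111 (2002).
\bibitem{Genoni} M. G. Genoni, M. G. A. Paris, G. Adesso, H. Nha, P. L. Knight, and M. S. Kim, Phys. Rev. A \textbf{87}, 012107 (2013).
\bibitem{Bradshaw} M. Bradshaw, P. K. Lam, and S. M. Assad, Phys. Rev. A \textbf{97}, 012106 (2018).
\bibitem{Assad} S. M. Assad \emph{et al.}, Phys. Rev. Research \textbf{2}, 023182 (2020).
\bibitem{Duivenvoorden} K. Duivenvoorden, B. M. Terhal, and D. Weigand, Phys. Rev. A \textbf{95}, 012305 (2017).
\bibitem{Frigerio} M. Frigerio, M. G. A. Paris, C. E. Lopetegui, and M. Walschaers, arXiv:2504.01910.
\bibitem{Park} K. Park, C. Oh, R. Filip, and P. Marek, Phys. Rev. Applied \textbf{18}, 014060 (2022); arXiv:2203.03348.
\bibitem{Gessner} M. Gessner, A. Smerzi, and L. Pezz\`e, arXiv:1910.14014.
\bibitem{Chang} S. Chang, M. G. Genoni, and F. Albarelli, arXiv:2504.17873.
\bibitem{Conlon} L. O. Conlon, E. Abbasgholinejad, Z.-Y. Wei, J. Bringewatt, and A. V. Gorshkov, arXiv:2612.27374, Proposition 3.
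\bibitem{Ehrenberg} A. Ehrenberg, J. Bringewatt, and A. V. Gorshkov, arXiv:2110.07613.
\bibitem{Bringewatt} J. Bringewatt, A. Ehrenberg, T. Goel, and A. V. Gorshkov, arXiv:2401.16472.
\bibitem{GillMassar} R. D. Gill and S. Massar, Phys. Rev. A \textbf{61}, 042312 (2000).
\bibitem{Pataki} G. Pataki, Math. Oper. Res. \textbf{23}, 339 (1998).
\bibitem{Weedbrook} C. Weedbrook \emph{et al.}, Rev. Mod. Phys. \textbf{84}, 621 (2012).
\bibitem{Botero} A. Botero and B. Reznik, Phys. Rev. A \textbf{67}, 052311 (2003).
\bibitem{Bressanini} G. Bressanini, M. G. Genoni, M. S. Kim, and M. G. A. Paris, J. Phys. A \textbf{57}, 315305 (2024).
\end{thebibliography}

\end{document}
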